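\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{tikz-cd}
\usepackage{parskip}
\usepackage{hyperref}

\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Cfrak}{\mathfrak{C}}
\newcommand{\Gra}{\mathbf{Gra}}
\newcommand{\Alg}{\mathbf{Alg}}
\newcommand{\StrL}{\mathbf{Str}(\Lcal)}
\newcommand{\Gaif}{\mathsf{Gaif}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}{Claim}[theorem]
\newenvironment{claimproof}{\par\noindent\underline{Proof:}\space}{\hfill$\blacksquare$\par}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Algebraic universality and somewhere density]{Algebraic universality and somewhere density:\\ a short proof}
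\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Eleftheriadis proved that the Gaifman graphs of an algebraically universal category of relational structures contain subdivided cliques of every cardinality, and that a monotone category with this property has an algebraically universal orientation. We give a short proof of both statements. The first follows from the symmetry of complete graphs, without Ramsey theory or model theory. The second takes one application of the Erd\H{o}s--Rado partition theorem and an explicit encoding of algebras by directed paths.
\end{abstract}

\maketitle

\section{Introduction}

Which groups are automorphism groups of graphs? The question goes back to K\H{o}nig, and Frucht \cite{frucht} showed that all finite groups are. Passing from automorphisms to homomorphisms, and from one object to many, leads to the notion of an \emph{algebraically universal category}: one in which every category of universal algebras can be fully embedded. Graphs form such a category, as do algebras with two unary operations \cite{HP}. The monograph \cite{PT} collects many further examples.

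Sparse classes have less expressive power. Babai and Pultr \cite{BP} showed that a class of graphs representing all finite monoids must contain subdivisions of all finite cliques. For categories of finite graphs, Ne\v{s}et\v{r}il and Ossona de Mendez \cite{NO} used stability theory to show that universality forces subdivisions of bounded length, that is, \emph{somewhere density}. They also proved a converse for monotone classes, up to a choice of orientation. Building on work with Braunfeld, Dawar and Papadopoulos \cite{BDEP}, Eleftheriadis extended both results to relational structures of arbitrary size.

\begin{theorem}[{\cite[Theorem 1.1]{E}}]\label{th:main}
Let $\Cfrak$ be a category of relational structures.
\begin{enumerate}
\item If $\Cfrak$ is algebraically universal, then $\Gaif(\Cfrak)$ is totally somewhere dense.
\item If $\Cfrak$ is monotone and $\Gaif(\Cfrak)$ is totally somewhere dense, then some full orientation of $\Cfrak$ is algebraically universal.
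\end{enumerate}
\end{theorem}

The only earlier proof that we know of is the one in \cite{E}. For each part it applies the Erd\H{o}s--Rado theorem, iterates the canonical version of that theorem, and thins out the result by transfinite recursion. In addition, the first part passes through infinitary interpretations, and the second through a calculus of gadgets and their compositions.

Our proof rests on three changes. First, we test a full embedding on complete graphs instead of linear orders. Their automorphisms supply all the homogeneity needed for the first part. Second, we index paths by a product $I\times J$ instead of by the edges of a clique. One short lemma then describes how these paths overlap, and it serves both parts. Third, we encode algebras directly in bipartite directed graphs, in a way that is unaffected by subdivision, so no gadgets have to be composed. We use only two outside results, Facts \ref{fact:ER} and \ref{fact:HP}. Both are classical, and both also appear in \cite{E}.

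Several ideas are inherited. Examining the images of a vertex and an arc under the embedding comes from \cite{NO}. Finding a path by splicing two homomorphisms comes from \cite[Section 4]{E}, which builds on \cite{BDEP}. Gadgets whose copies share elements, and the use of the first two entries of a tuple as an arc, are from \cite[Sections 5, 7 and 8]{E}. Our encoding of algebras is a variant of the classical arrow construction with parallel paths of different lengths; see \cite[Chapter IV]{PT} and \cite[Section 6]{E}.

Section \ref{sec:prelim} contains the definitions and the lemma on overlaps. The first part of Theorem \ref{th:main} is proved in Section \ref{sec:dense}. Section \ref{sec:algebras} gives the encoding of algebras, which Section \ref{sec:monotone} uses to prove the second part. Section \ref{sec:remarks} comments on structures of bounded size.

\section{Preliminaries}\label{sec:prelim}

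All arguments take place in $\mathsf{ZFC}$. We fix a set $\Lcal$, of any size, of relation symbols of finite arity. An ordered pair is regarded as a function on $\{1,2\}$.

\subsection{Structures and graphs}

A \emph{hyperedge} of an $\Lcal$-structure $M$ is an expression $R(\bar a)$ with $R\in\Lcal$ and $\bar a\in R^M$. Homomorphisms are the maps that preserve hyperedges, and $\StrL$ is the resulting category. A \emph{category of relational structures} is a full subcategory $\Cfrak$ of $\StrL$.\footnote{Fullness is implicit in the first part of the theorem in \cite{E}, and is used in the proof of Theorem 3.3 there. It is necessary, since every concrete category is isomorphic to a non-full subcategory of the structures without hyperedges. The second part depends only on the objects of $\Cfrak$.} It is \emph{monotone} if it contains every structure that has an injective homomorphism into one of its objects.

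A structure $\tilde M$ is \emph{permutation equivalent} to $M$ if, up to isomorphism, it arises from $M$ by rearranging the entries of each hyperedge. The rearrangement may depend on the hyperedge. Given one such $\tilde M$ for every $M\in\Cfrak$, the full subcategory of $\StrL$ on the structures $\tilde M$ is a \emph{full orientation} of $\Cfrak$. (The definition in \cite{E} permits additional objects, which we shall not need.)

A \emph{graph} is a set with a binary relation, whose members we call \emph{arcs}. The category of graphs is $\Gra$. Undirected graphs are those whose relation is symmetric and irreflexive. The \emph{Gaifman graph} $\Gaif(M)$ joins two distinct elements of $M$ when they lie in a common hyperedge, and $\Gaif(\Cfrak)=\{\Gaif(M):M\in\Cfrak\}$.

Let $K_\lambda$ be the complete undirected graph on a cardinal $\lambda$, and let $K^r_\lambda$ arise from it by replacing every edge with a path of length $r+1$. A class of undirected graphs is \emph{$\kappa$-somewhere dense} if, for some $r\in\omega$, every $K^r_\lambda$ with $\lambda<\kappa$ is a subgraph of a member of the class. It is \emph{totally somewhere dense} if this holds for all $\kappa$. Equivalently, for every infinite $\lambda$ there is an $r$ such that $K^r_\lambda$ is a subgraph of a member.

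\subsection{Ramsey theory and grids}

We use the following case of the partition theorem once, in Proposition \ref{prop:gadget}.

\begin{fact}[Erd\H{o}s, Rado \cite{ER56}]\label{fact:ER}
Let $\lambda$ be an infinite cardinal and $\mu=\beth_3(\lambda)^+$. Every colouring of the four-element subsets of $\mu$ with at most $\lambda$ colours has a homogeneous set of size $\lambda^+$.
\end{fact}

\begin{definition}
Let $I$ and $J$ be linear orders with at least three elements each. A family of maps $h_p:W\to N$, for $p\in I\times J$, is a \emph{grid} if the truth of
\[h_{ij}(x)=h_{k\ell}(y)\]
depends only on $x$, on $y$, on how $i$ compares with $k$ ($<$, $=$ or $>$), and on how $j$ compares with $\ell$. The \emph{support} $S(x)\subseteq\{1,2\}$ of $x\in W$ is the set of coordinates on which the function $p\mapsto h_p(x)$ depends.
\end{definition}

Thus $h_p(x)=h_q(x)$ whenever $p$ and $q$ agree on $S(x)$. The next lemma is a converse. Its proof is the usual argument about indiscernibles that lies behind the canonical Ramsey theorem \cite{ER50}.

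\begin{lemma}\label{lem:grid}
Suppose that $h_p(x)=h_q(y)$ in a grid. Then $S(x)=S(y)$, the pairs $p$ and $q$ agree on this set, and $h_p(x)=h_p(y)$.
\end{lemma}

\begin{proof}
Write $p=(i,j)$ and $q=(k,\ell)$, and suppose that $i\neq k$. Choose distinct $i',i'',k'\in I$ such that both $i'$ and $i''$ compare with $k'$ as $i$ does with $k$. Then
\[h_{i'j}(x)=h_{k'\ell}(y)=h_{i''j}(x).\]
By the grid condition, the equality of the outer terms persists for any two first coordinates and any common second coordinate. So $1\notin S(x)$.

The same reasoning applies to the second coordinate, and to $y$. Hence $p$ and $q$ agree on $S(x)\cup S(y)$, which gives $h_p(y)=h_q(y)=h_p(x)$. By the grid condition again, $x$ and $y$ have the same image under every map of the grid, so $S(x)=S(y)$.
\end{proof}

\subsection{Algebraic universality}

A \emph{full embedding} is a fully faithful functor. A category is \emph{algebraically universal} if, for every similarity type $\Delta$, it admits a full embedding of the category $\Alg(\Delta)$ of algebras of that type. Write $\Alg(1,1)$ for the category of algebras with two unary operations.

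\begin{fact}[Hedrl\'in, Pultr \cite{HP}; see also {\cite[Chapter II]{PT}}]\label{fact:HP}
The category $\Gra$ and all the categories $\Alg(\Delta)$ have full embeddings into $\Alg(1,1)$.
\end{fact}

So $\Gra$ embeds fully in every algebraically universal category, and to prove a category algebraically universal it suffices to embed $\Alg(1,1)$ fully in it.

\section{Universal categories are somewhere dense}\label{sec:dense}

A full embedding turns the arcs of a complete graph into a grid. We show that this grid contains a subdivided clique, because otherwise the complete graph would have a loop.

\begin{theorem}\label{th:dense}
If $\Cfrak$ is an algebraically universal category of relational structures, then $\Gaif(\Cfrak)$ is totally somewhere dense.
\end{theorem}

\begin{proof}
Fix a full embedding $\Psi:\Gra\to\Cfrak$ and an infinite cardinal $\lambda$. Put
\[V=\Psi(\bullet),\qquad W=\Psi(\bullet\to\bullet),\qquad N=\Psi(K_\lambda).\]
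Under $\Psi$, the tail and head of the single arc give maps $s,t:V\to W$. Each vertex $i$ of $K_\lambda$ gives a map $f_i:V\to N$, and each arc $(i,j)$ gives a map $h_{ij}:W\to N$. By functoriality,
\[h_{ij}\circ s=f_i,\qquad h_{ij}\circ t=f_j,\qquad \Psi(\sigma)\circ h_{ij}=h_{\sigma(i)\sigma(j)}\]
for every permutation $\sigma$ of $\lambda$. By the last identity, an equation $h_{ij}(x)=h_{k\ell}(y)$ stays true when $\sigma$ is applied to its indices. So if $I$ and $J$ are the sets of even and odd ordinals below $\lambda$, then $(h_p)_{p\in I\times J}$ is a grid. By the first two identities, $S(x)\subseteq\{1\}$ for $x\in s[V]$ and $S(x)\subseteq\{2\}$ for $x\in t[V]$. Let $Z$ be the set of elements with empty support.

\begin{claim}
Some path in $\Gaif(W)\setminus Z$ joins an element with support $\{1\}$ to an element with support $\{2\}$.
\end{claim}

\begin{claimproof}
Let $U$ be the union of the components of $\Gaif(W)\setminus Z$ that contain an element with support $\{1\}$. Then $s[V]\subseteq U\cup Z$. Suppose that the claim fails, so that $t[V]\subseteq W\setminus U$.

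For $x\in Z$ we have $h_{01}(x)=h_{23}(x)$, and transposing $0$ and $1$ gives $h_{10}(x)=h_{23}(x)$. Thus $h_{01}$ and $h_{10}$ agree on $Z$, and there is a map $g:W\to N$ that equals $h_{01}$ on $U\cup Z$ and $h_{10}$ on $W\setminus U$. Every hyperedge of $W$ lies within one of these two sets, so $g$ is a homomorphism. Moreover,
\[g\circ s=h_{01}\circ s=f_0=h_{10}\circ t=g\circ t.\]
Since $\Psi$ is full and faithful, $g$ comes from an arc of $K_\lambda$ whose tail and head are both $0$. There is no such arc.
\end{claimproof}

Take a shortest path $x_0,\dots,x_n$ as in the claim. Its inner vertices have support $\{1,2\}$. For $p=(i,j)\in I\times J$ consider the sequence
\[a_i:=h_p(x_0),\quad h_p(x_1),\quad\dots,\quad h_p(x_n)=:b_j,\]
whose consecutive terms are equal or adjacent in $\Gaif(N)$. By Lemma \ref{lem:grid}, all the $a_i$ and $b_j$ are distinct, and an inner term of one sequence is none of them and occurs in no other sequence. Cutting out repetitions turns each sequence into a path from $a_i$ to $b_j$. By the grid condition the repetitions occur at the same positions for every $p$, so we may take these paths to have a common length $m\geq 1$.

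Finally, give each two-element set $\{i,k\}\subseteq I$ its own $j\in J$, and join $a_i$ to $a_k$ through $b_j$. This exhibits $K_\lambda^{2m-1}$ as a subgraph of $\Gaif(N)$.
\end{proof}

\section{Algebras as directed graphs}\label{sec:algebras}

For the converse we need an encoding of algebras that survives subdivision. Let $X\in\Alg(1,1)$. Call its two operations $o_3$ and $o_7$, and let $o_1$ be the identity of $X$.

\begin{definition}
For $n\geq1$, the graph $D_n(X)$ is built as follows. Start with distinct vertices $a,a^-,a^+$ for all $a\in X$. For each $a\in X$ and $d\in\{1,3,7\}$, add a directed path $Q_d(a)$ of length $2dn$ from $a^-$ to $a^+$, whose midpoint is $o_d(a)$ and whose other inner vertices are new.
\[
\begin{tikzcd}[column sep=huge, row sep=small]
 & a \arrow[dr,"n"] & \\
a^- \arrow[ur,"n"] \arrow[r,"3n" description] \arrow[dr,"7n"'] & o_3(a) \arrow[r,"3n" description] & a^+ \\
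 & o_7(a) \arrow[ur,"7n"'] &
\end{tikzcd}
\]
A homomorphism $f:X\to Y$ extends to the graph homomorphism $D_n(f)$ that maps each $Q_d(a)$ onto $Q_d(f(a))$.
\end{definition}

\begin{lemma}\label{lem:D}
For every $n\geq 1$, the functor $D_n:\Alg(1,1)\to\Gra$ is a full embedding.
\end{lemma}

\begin{proof}
It is faithful because $D_n(f)$ extends $f$. For fullness, note that every directed walk in $D_n(Y)$ is part of a path made of the first half of some $Q_{d'}(b)$ and the second half of some $Q_{d''}(c)$. This path runs from $b^-$ to $c^+$ and has length $(d'+d'')n$.

Let $g:D_n(X)\to D_n(Y)$ be a homomorphism and let $a\in X$. Since $Q_7(a)$ has the greatest possible length, $g(a^-)=b^-$ and $g(a^+)=c^+$ for some $b,c\in Y$. In $\{1,3,7\}$, the equation $d'+d''=2d$ forces $d'=d''=d$. Hence $g$ maps $Q_d(a)$ onto the first half of $Q_d(b)$ followed by the second half of $Q_d(c)$. At the midpoint this gives
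\[g(o_d(a))=o_d(b)=o_d(c).\]
For $d=1$ we get $g(a)=b=c$. The cases $d=3,7$ then show that $g$ restricts to a homomorphism $f:X\to Y$. As $g$ maps each $Q_d(a)$ onto $Q_d(f(a))$, it equals $D_n(f)$.
\end{proof}

\section{Orienting monotone categories}\label{sec:monotone}

We first show that a monotone, totally somewhere dense category contains a copy of every bipartite graph, with each edge replaced by one fixed chain of hyperedges. A bipartite graph is given here by a set of ordered pairs, with one coordinate for each side.

\begin{definition}\label{def:gadget}
A \emph{gadget} of length $n\geq 1$ is a finite $\Lcal$-structure $W$, with distinct elements $w_0,\dots,w_n$ and a set $S(x)\subseteq\{1,2\}$ for each $x\in W$, such that:
\begin{enumerate}[(i)]
\item $W$ has exactly $n$ hyperedges $R_1(\bar e_1),\dots,R_n(\bar e_n)$, they cover $W$, and $\bar e_m$ meets $\{w_0,\dots,w_n\}$ exactly in $\{w_{m-1},w_m\}$;
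\item $S(w_0)=\{1\}$, $S(w_n)=\{2\}$, and $S(w_m)=\{1,2\}$ for $0<m<n$.
\end{enumerate}
For a set $E$ of ordered pairs, let $E\star W$ be the structure with elements
\[[x,p]:=(x,\,p|_{S(x)})\qquad(x\in W,\ p\in E)\]
and hyperedges $R_m([\bar e_m,p])$ for $1\leq m\leq n$ and $p\in E$. Here the bracket is applied to each entry of $\bar e_m$.
\end{definition}

\begin{proposition}\label{prop:gadget}
Suppose that $\Cfrak$ is monotone and $\Gaif(\Cfrak)$ is totally somewhere dense. Then there is a gadget $W$ such that $E\star W\in\Cfrak$ for every set $E$ of ordered pairs.
\end{proposition}

\begin{proof}
It suffices to find, for each infinite $\lambda\geq|\Lcal|$, a gadget that works whenever $|E|\leq\lambda$. Indeed, up to isomorphism there is only a set of gadgets, so one of them then works for arbitrarily large $\lambda$.

Let $\mu=\beth_3(\lambda)^+$. Choose $N\in\Cfrak$ whose Gaifman graph contains a subdivision of $K_\mu$, with branch vertices $a_i$ and paths $P_{ij}$ from $a_i$ to $a_j$ for $i<j<\mu$. By taking shortcuts we may assume that each $P_{ij}$ is an induced path; the lengths need not be equal. For each edge of $P_{ij}$ choose a hyperedge containing its two ends. As the path is induced, this hyperedge contains no third vertex of the path. The chosen hyperedges and their entries therefore form a structure satisfying (i). Take a copy $W_{ij}$ of this structure whose domain is a natural number, with $w_m=m$. We obtain an injective homomorphism $h_{ij}:W_{ij}\to N$ that sends $w_0,w_1,\dots$ to the successive vertices of $P_{ij}$.

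Colour each quadruple $i<k<j<\ell$ by the structure $W_{ij}$, together with the list of equalities that hold between values of the four maps
\[h_{ij},\quad h_{i\ell},\quad h_{kj},\quad h_{k\ell}.\]
Such a list is a finite subset of $(4\times\omega)^2$, so there are at most $\lambda$ colours. By Fact \ref{fact:ER}, there is a homogeneous set $I\cup J$, where $I$ and $J$ have order type $\lambda$ and $I$ lies below $J$.

Any $p,q\in I\times J$ are corners of a rectangle $\{i,k\}\times\{j,\ell\}\subseteq I\times J$ with $i<k$ and $j<\ell$: where their coordinates coincide, add a larger index. Which corners they are depends only on how their coordinates compare. By homogeneity, the structures $W_p$ for $p\in I\times J$ are therefore all equal to one structure $W$, and the maps $h_p$ form a grid. Its supports satisfy (ii), since the $a_i$ are distinct and the paths are internally disjoint. Thus $W$ is a gadget.

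As each $h_p$ is injective, Lemma \ref{lem:grid} gives
\[h_p(x)=h_q(y)\iff[x,p]=[y,q].\]
So $[x,p]\mapsto h_p(x)$ is an injective homomorphism $E\star W\to N$ for every $E\subseteq I\times J$. Any set of at most $\lambda$ pairs becomes a subset of $I\times J$ once its first and second coordinates are separately renamed, and this preserves $E\star W$ up to isomorphism. Monotonicity now gives $E\star W\in\Cfrak$.
\end{proof}

It remains to orient these structures so that they display the graphs $D_n(X)$.

\begin{theorem}\label{th:orient}
Suppose that $\Cfrak$ is monotone and $\Gaif(\Cfrak)$ is totally somewhere dense. Then $\Cfrak$ has an algebraically universal full orientation.
\end{theorem}

\begin{proof}
Let $W$ be the gadget of Proposition \ref{prop:gadget}, and let $n$ be its length. For each $m$, fix rearrangements $\bar e_m^{\,+}$ and $\bar e_m^{\,-}$ of $\bar e_m$ that begin with $(w_{m-1},w_m)$ and $(w_m,w_{m-1})$ respectively.

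Let $X\in\Alg(1,1)$. Call a vertex of $D_1(X)$ \emph{even} or \emph{odd} according to its position on a path $Q_d(a)$ through it, counting from $0$. This is unambiguous, because all endpoints are even and all midpoints are odd. Let $E_X$ be the set of pairs $(u,v)$ such that $u$ is even, $v$ is odd, and they are joined by an arc in either direction. That arc is unique, as $D_1(X)$ has no directed cycle. Put
\[M_X=E_X\star W\in\Cfrak.\]

The graph $D_n(X)$ arises from $D_1(X)$ by replacing each arc with a directed path of length $n$. By (ii), we may identify its vertices with the elements $[w_m,p]$ of $M_X$: for $p=(u,v)\in E_X$, the path between $u$ and $v$ is
\[u=[w_0,p],\ [w_1,p],\ \dots,\ [w_n,p]=v.\]
By (i), the hyperedges of $M_X$ correspond bijectively to the arcs of $D_n(X)$, each containing the two ends of its arc and no other vertex of $D_n(X)$. Define $\Phi(X)$ from $M_X$ by rearranging $[\bar e_m,p]$ into $[\bar e_m^{\,+},p]$ if $p$ is an arc of $D_1(X)$, and into $[\bar e_m^{\,-},p]$ otherwise. Then $\Phi(X)$ is permutation equivalent to $M_X$, and
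\begin{equation}\tag{$*$}\label{eq:arcs}
\parbox{0.8\textwidth}{taking the first two entries is a bijection from the hyperedges of $\Phi(X)$ to the arcs of $D_n(X)$.}
\end{equation}

For a homomorphism $f:X\to Y$, the map $f'=D_1(f)$ preserves parity and the directions of arcs. Hence
\[\Phi(f):[x,(u,v)]\mapsto[x,(f'(u),f'(v))]\]
is a homomorphism $\Phi(X)\to\Phi(Y)$. It is well defined because $f'$ acts on each coordinate separately, and it extends $D_n(f)$. Thus $\Phi$ is a faithful functor.

To see that it is full, let $g:\Phi(X)\to\Phi(Y)$ be a homomorphism. Every vertex of $D_n(X)$ lies on an arc, so by \eqref{eq:arcs} the map $g$ restricts to a homomorphism $D_n(X)\to D_n(Y)$. By Lemma \ref{lem:D}, this restriction is $D_n(f)$ for some $f:X\to Y$. The images of any hyperedge under $g$ and under $\Phi(f)$ then have the same first two entries, so they are equal by \eqref{eq:arcs}. The hyperedges cover $\Phi(X)$, and therefore $g=\Phi(f)$.

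Finally, by tagging the vertices of $D_1(X)$ with $X$, we may assume that distinct algebras give distinct structures $M_X$. Put $\tilde M=\Phi(X)$ if $M=M_X$, and $\tilde M=M$ for all other $M\in\Cfrak$. The resulting full orientation receives the full embedding $\Phi$ of $\Alg(1,1)$, so it is algebraically universal by Fact \ref{fact:HP}.
\end{proof}

Theorems \ref{th:dense} and \ref{th:orient} together prove Theorem \ref{th:main}.

\section{Some remarks}\label{sec:remarks}

In \cite{E}, both parts are also considered for structures of size less than $\kappa$, where $\kappa$ is $\omega$ or inaccessible. Since our proof of the first part uses no partition theorem, it adapts to every infinite $\kappa$ and every language.

\begin{corollary}
Let $\kappa$ be an infinite cardinal. If the category of graphs of size less than $\kappa$ embeds fully in a category $\Cfrak$ of relational structures, then $\Gaif(\Cfrak)$ is $\kappa$-somewhere dense.
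\end{corollary}

\begin{proof}
For $6\leq\lambda<\kappa$, let $K_\lambda^*$ be $K_\lambda$ with one more vertex, which has a loop and is joined in both directions to all the others. Permutations of $\lambda$ still give automorphisms, and there is still no loop at $0$. So the proof of Theorem \ref{th:dense}, with $K_\lambda^*$ in place of $K_\lambda$, produces a grid and paths of a common length $m$ between the $a_i$ and the $b_j$.

Now $K_6^*$ is a retract of $K_\lambda^*$, so the map $\Psi(K_6^*)\to\Psi(K_\lambda^*)$ induced by the inclusion is injective. The grids for different $\lambda$ therefore satisfy the same equations, and $m$ can be chosen independently of $\lambda$. We obtain $K_\lambda^{2m-1}$ when $\lambda$ is infinite, and $K_k^{2m-1}$ when $\lambda$ is finite and $2k^2\leq\lambda$.
\end{proof}

For $\kappa=\omega$ this is a direct combinatorial argument of the kind asked for in \cite[Section 4]{NO}. It does rely on the embedded category having symmetric objects. In particular, we do not reprove the auxiliary result \cite[Theorem 4.2]{E}, which assumes only a full embedding of the cardinals with their order-preserving maps.

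\end{document}
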